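\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\lipone}{\text{\rm Lip(1)}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\title{A short proof of the high order diffusion approximation\\ for the Erlang-C system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Braverman and Dai proved that a diffusion with a state-dependent diffusion
coefficient approximates the steady-state customer count of the Erlang-C system
with an error of order $1/R$, where $R$ is the offered load, uniformly in the
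number of servers. We give a short, self-contained proof of their theorem, with
the explicit bound $11/(2R)$. The idea is to interpolate the stationary
probabilities linearly before applying Stein's method. The interpolant satisfies
the stationary equation of the diffusion up to an explicit residual, which is
controlled by one moment bound and two gradient bounds.
\end{abstract}

\noindent\emph{Keywords:} Erlang-C; Stein's method; diffusion approximation;
linear interpolation; error bounds.\\
\emph{Mathematics Subject Classification:} 60K25; 60F99, 60J60.

\section{Introduction}

The Erlang-C system is the $M/M/n$ queue with arrival rate $\lambda$ and service
rate $\mu$. Its customer count is a birth-death process, with birth rate
$\lambda$ and death rate $\mu(k\wedge n)$ in state $k$. We assume throughout that
the offered load $R=\lambda/\mu$ satisfies $1\le R<n$. We write $X(\infty)$ for
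the stationary customer count, and set $\tilde X(\infty)=(X(\infty)-R)/\sqrt R$.

Braverman, Dai and Feng \cite{BDFeng} approximated $\tilde X(\infty)$ to within
$O(1/\sqrt R)$ by a diffusion with a constant diffusion coefficient. Braverman
and Dai \cite{BD} then let this coefficient depend on the state. With
$\beta=(n-R)/\sqrt R$, their drift and diffusion coefficient are
\begin{equation}\label{eq:scaled}
\tilde b(y)=-\mu\,(y\wedge\beta),\qquad
\tilde a(y)=\mu\Big[1+1(y>-\sqrt R)\Big(1+\frac{y\wedge\beta}{\sqrt R}\Big)\Big],
\end{equation}
and their approximation $Y(\infty)$ has density proportional to
\begin{equation}\label{eq:scaleddensity}
\frac{1}{\tilde a(y)}\exp\Big(\int_0^y\frac{2\tilde b(s)}{\tilde a(s)}\,ds\Big),
\qquad y\in\R.
\end{equation}
Let $\lipone$ be the class of $1$-Lipschitz functions on $\R$, and let $W_2$ be
the class of differentiable $h$ with $h,h'\in\lipone$. We prove the main theorem
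of \cite{BD} in the following explicit form.

\begin{theorem}\label{thm:main}
For all $n\ge1$, $\lambda>0$ and $\mu>0$ with $1\le R<n$,
\[
\sup_{h\in W_2}\big|\EE h(\tilde X(\infty))-\EE h(Y(\infty))\big|\le\frac{11}{2R}.
\]
\end{theorem}

The theorem with an unspecified constant also appears in
\cite[Theorem 3.1]{Thesis} and is restated in \cite{BDFang}. The proof in
\cite{BD} expands the generator of the queue to third order. It needs bounds on
three derivatives of the solution to a Poisson equation, and further bounds on
the increments of the third derivative, which jumps at the states $0$ and $n$. It
also uses nine moment and probability estimates, and the Kolmogorov distance
bound of \cite{BDFeng}. The authors estimate the resulting constant at about
$10^6$. We know of no earlier proof by a different route.

Our proof uses none of these results. We add to $X(\infty)$ an independent random
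variable $T$ with the triangular density $(1-\abs{t})^+$. This changes the
expectation of a test function in $W_2$ by at most $1/(12R)$, and it replaces the
stationary probabilities by their linear interpolant. The coefficients of the
diffusion are themselves linear between consecutive states. We can therefore
compute exactly how far the interpolant is from solving the stationary equation
of the diffusion, by a single formula in which the states $0$ and $n$ need no
special treatment. Increments of the third derivative never appear, and the only
moment needed is the mean absolute drift. The argument also gives slightly more
than Theorem~\ref{thm:main}: once $T$ has been added, the rate $1/R$ holds for
all Lipschitz test functions; see \eqref{eq:wasserstein}.

Several ingredients come from earlier work. The framework is Stein's method
\cite{Stein} in the generator form of Barbour \cite{Barbour}, which was brought
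to steady-state queueing approximations in \cite{Gurvich,BDFeng}. Smoothing a
lattice distribution is a classical device in Edgeworth expansions
\cite[Chapter XVI]{Feller}. Braverman \cite{Prelimit} combines interpolation with
Stein's method, but interpolates the Poisson equation of the Markov chain, not
its stationary distribution. Goldstein and Reinert \cite{GR} and Germain and Swan
\cite{GS} compare discrete and continuous laws through first order Stein
operators, as we do; the application to the Erlang-C system in \cite{GS} concerns
the constant coefficient approximation. Our gradient bounds start from a
covariance inequality found in D\"obler \cite{Dobler}. They then treat the
differentiated equation as a new Stein equation, as in \cite{Dobler,DGV}, and
apply a Mills ratio estimate of a kind also used in \cite{BD}. The contribution
here is the residual formula \eqref{eq:residual} and the short proof that it
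makes possible. Everything we use is proved below.

Section~\ref{sec:roadmap} derives the residual formula and states the moment and
gradient bounds. Section~\ref{sec:proof} combines them, and the two appendices
prove the bounds. We write $x\wedge y=\min(x,y)$, $x^+=\max(x,0)$ and
$\Delta w_k=w_{k+1}-w_k$. Derivatives of locally Lipschitz functions are
understood almost everywhere, and $\norm{\cdot}$ is the essential supremum norm
on $\R$.

\section{Roadmap for the Proof}\label{sec:roadmap}

We work on the scale of the unnormalized customer count. Put $X=X(\infty)$,
$Z=R+\sqrt R\,Y(\infty)$ and $\gamma=n-R>0$, and define
\begin{equation}\label{eq:bv}
b(x)=R-(x\wedge n),\qquad v(x)=\frac{R+(x^+\wedge n)}{2},\qquad x\in\R.
\end{equation}
Note that $b$ is nonincreasing, $b\ge-\gamma$ and $v\ge R/2$. Both functions are
linear on each interval $[k,k+1]$, $k\in\Z$, with slopes $b'(x)=-1(x<n)$ and
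$v'(x)=\frac12\,1(0<x<n)$.

\subsection{Poisson Equation}

If $x=R+\sqrt R\,y$, then $\tilde b(y)=\mu b(x)/\sqrt R$ and
$\tilde a(y)=2\mu v(x)/R$. By \eqref{eq:scaleddensity}, the density of $Z$ is
therefore
\[
p(x)=\frac{\phi(x)}{v(x)},\qquad\text{where}\quad
\phi(x)=\kappa\exp\Big(\int_R^x\frac{b(s)}{v(s)}\,ds\Big)
\]
and $\kappa>0$ is a constant. This density has a Gaussian left tail, and on
$[n,\infty)$ it equals $p(n)e^{-\gamma(x-n)/v(n)}$. Integrating the stationary
equation $\phi'=(vp)'=bp$ gives
\begin{equation}\label{eq:phi}
\phi(x)=\EE\big[b(Z)1(Z\le x)\big],\qquad \EE b(Z)=0.
\end{equation}
For $g\in\lipone$, let $\bar g=g-\EE g(Z)$ and
\begin{equation}\label{eq:f}
f_g(x)=\frac1{\phi(x)}\int_{-\infty}^x\bar g(s)p(s)\,ds.
\end{equation}
This function is continuously differentiable and solves the first order form of
the Poisson equation,
\begin{equation}\label{eq:poisson}
v(x)f_g'(x)+b(x)f_g(x)=g(x)-\EE g(Z),\qquad x\in\R.
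\end{equation}
The equation shows that $f_g'$ is locally Lipschitz.

\subsection{Comparing Stationary Equations}

Let $\pi_k=\Prob(X=k)$ and $m_k=b(k)\pi_k$ for $k\in\Z$. The flow balance
equations are $R\pi_{k-1}=(k\wedge n)\pi_k$. Combined with \eqref{eq:bv}, they
give, for every $k\in\Z$,
\begin{equation}\label{eq:balance}
m_k=R(\pi_k-\pi_{k-1}),\qquad v(k)\pi_k=\frac R2(\pi_k+\pi_{k-1}).
\end{equation}
It follows that
\begin{equation}\label{eq:trapezoid}
v(k+1)\pi_{k+1}-v(k)\pi_k=\frac{m_k+m_{k+1}}2 .
\end{equation}
This is exactly the trapezoidal rule for the equation $(vp)'=bp$. It is here that
the state-dependent diffusion coefficient is essential.

Let $\hat X=X+T$. Its density $q$ is the linear interpolant of $\pi$:
\[
q(k+u)=(1-u)\pi_k+u\pi_{k+1},\qquad k\in\Z,\ u\in[0,1].
\]
For any function $w$ that is linear on $[k,k+1]$ with slope $w'$, multiplying out
shows that
\[
(wq)(k+u)=(1-u)w(k)\pi_k+u\,w(k+1)\pi_{k+1}-u(1-u)\,w'\,\Delta\pi_k .
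\]
Taking $w=b$ and $w=v$, and using \eqref{eq:trapezoid}, we find that at $x=k+u$
with $0<u<1$,
\begin{align*}
bq&=(1-u)m_k+u\,m_{k+1}-u(1-u)\,b'\,\Delta\pi_k,\\
(vq)'&=\tfrac12(m_k+m_{k+1})-(1-2u)\,v'\,\Delta\pi_k .
\end{align*}
Subtracting gives the residual formula
\begin{equation}\label{eq:residual}
bq-(vq)'=\big(u-\tfrac12\big)\Delta m_k-\big[u(1-u)\,b'+(2u-1)\,v'\big]\Delta\pi_k .
\end{equation}

\begin{lemma}\label{lem:compare}
If $f:\R\to\R$ is differentiable and $f'$ is Lipschitz, then
\[
\Big|\EE\big[v(\hat X)f'(\hat X)+b(\hat X)f(\hat X)\big]\Big|
\le\frac{\EE\abs{b(X)}}{12}\Big(\norm{f''}+\frac5R\sup_{x\le n}\abs{f(x)}\Big).
\]
\end{lemma}

\begin{proof}
The sequence $\pi_k$ vanishes for $k<0$ and decays geometrically, while $f$ grows
at most quadratically. We may therefore integrate and sum by parts without
boundary terms. The expectation equals $\int f\,\big(bq-(vq)'\big)$, and we treat
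the two terms of \eqref{eq:residual} in turn.

The first term contributes $\sum_kJ_k\Delta m_k=\sum_km_k(J_{k-1}-J_k)$, where
\[
J_k=\int_0^1\big(u-\tfrac12\big)f(k+u)\,du=\int_0^1\frac{u(1-u)}2\,f'(k+u)\,du .
\]
The second expression shows that $\abs{J_{k-1}-J_k}\le\norm{f''}/12$. Since
$\sum_k\abs{m_k}=\EE\abs{b(X)}$, this contribution is at most
$\EE\abs{b(X)}\,\norm{f''}/12$ in absolute value.

In the second term, the bracket vanishes for $k\ge n$. For $k<n$, the integral of
its absolute value over $u\in[0,1]$ is at most $\frac16+\frac14=\frac5{12}$. By
\eqref{eq:balance}, $\sum_k\abs{\Delta\pi_k}=\EE\abs{b(X)}/R$. This contribution
is thus at most $\frac5{12R}\EE\abs{b(X)}\sup_{x\le n}\abs{f(x)}$ in absolute
value.
\end{proof}

\subsection{Moment Bound and Gradient Bounds}

It remains to estimate the three quantities on the right side of
Lemma~\ref{lem:compare}. The next two lemmas are proved in
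Appendices~\ref{app:moment} and \ref{app:gradient}, respectively.

\begin{lemma}\label{lem:moment}
$\EE\abs{b(X)}\le\sqrt R\wedge2\gamma$.
\end{lemma}

\begin{lemma}\label{lem:gradient}
Let $K=2+2\sqrt R/\gamma$. For every $g\in\lipone$,
\[
\sup_{x\le n}\abs{f_g(x)}\le K\qquad\text{and}\qquad
\norm{f_g''}\le\frac{5(1+K)}R .
\]
\end{lemma}

In heavy traffic $K$ grows like $1/\gamma$, while $\EE\abs{b(X)}$ shrinks like
$\gamma$. This cancellation makes the final bound uniform in the load.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $g\in\lipone$. Evaluate \eqref{eq:poisson} at $\hat X$ and take expectations.
Lemmas~\ref{lem:compare} and \ref{lem:gradient}, followed by
Lemma~\ref{lem:moment}, give
\begin{equation}\label{eq:wasserstein}
\big|\EE g(\hat X)-\EE g(Z)\big|
\le\frac5{12R}\Big(5+\frac{4\sqrt R}\gamma\Big)\EE\abs{b(X)}
\le\frac5{12R}\big(5\sqrt R+8\sqrt R\big)=\frac{65}{12\sqrt R}.
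\end{equation}
Now fix $h\in W_2$ and choose $g(x)=\sqrt R\,h\big((x-R)/\sqrt R\big)$, so that
$g\in\lipone$ and $\norm{g''}\le1/\sqrt R$. Since $T$ is independent of $X$, with
$\EE T=0$ and $\EE T^2=1/6$, Taylor's theorem yields
\[
\big|\EE g(\hat X)-\EE g(X)\big|\le\tfrac12\norm{g''}\,\EE T^2\le\frac1{12\sqrt R}.
\]
Adding the two estimates, we conclude that
\[
\big|\EE h(\tilde X(\infty))-\EE h(Y(\infty))\big|
=\frac{\abs{\EE g(X)-\EE g(Z)}}{\sqrt R}\le\frac{66}{12R}=\frac{11}{2R}.
\tag*{$\square$}
\]

\appendix

\section{Moment Bound}\label{app:moment}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
Summing the first identity in \eqref{eq:balance} gives $\EE b(X)=0$. As
$b\ge-\gamma$, we get $\EE\abs{b(X)}=2\,\EE(-b(X))^+\le2\gamma$. The same
identity and summation by parts give
\[
\EE b(X)^2=R\sum_kb(k)(\pi_k-\pi_{k-1})=R\sum_k\big(b(k)-b(k+1)\big)\pi_k
=R\,\Prob(X<n)\le R,
\]
so $\EE\abs{b(X)}\le\sqrt R$ by the Cauchy--Schwarz inequality.
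\end{proof}

\section{Gradient Bounds}\label{app:gradient}

\begin{proof}[Proof of Lemma~\ref{lem:gradient}]
Write $f=f_g$ and $F(x)=\Prob(Z\le x)$.

\medskip\noindent\emph{The bound on $f$.}
Let $Z'$ be an independent copy of $Z$. By \eqref{eq:f},
$\phi(x)f(x)=\EE[(g(Z)-g(Z'))1(Z\le x)]$. By symmetry, the event
$\{Z\le x,\,Z'\le x\}$ contributes nothing to this expectation. Using the
Lipschitz property of $g$ and then the same symmetry, we obtain
\[
\phi(x)\abs{f(x)}\le\EE\big[(Z'-Z)1(Z\le x<Z')\big]=\EE\big[(\EE Z-Z)1(Z\le x)\big].
\]
Let $Q=(Z-n)^+$, so that $Z=R-b(Z)+Q$ and $\EE Z=R+\EE Q$. For $x\le n$,
\eqref{eq:phi} shows that the right side above equals $\phi(x)+F(x)\EE Q$. The
ratio $\phi(x)/F(x)=\EE[b(Z)\mid Z\le x]$ is positive, and it is nonincreasing
because $b$ is. The exponential form of $p$ on $[n,\infty)$ gives
$\EE Q=\phi(n)v(n)/\gamma^2$. Hence
\begin{equation}\label{eq:fbound}
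\abs{f(x)}\le1+\frac{F(n)}{\phi(n)}\,\EE Q=1+\frac{v(n)F(n)}{\gamma^2},\qquad x\le n.
\end{equation}
To bound $F(n)$, note from \eqref{eq:phi} that
$\phi(x)=-\EE[b(Z)1(Z>x)]\le\gamma$, so $p\le2\gamma/R$. Moreover,
$\int_{-\infty}^nF=\EE(n-Z)^+=\EE b(Z)+\gamma=\gamma$. Therefore
\[
F(n)^2=2\int_{-\infty}^nFp\le\frac{4\gamma^2}R .
\]
Since $v(n)=R+\gamma/2$, the right side of \eqref{eq:fbound} is at most
$1+2\sqrt R/\gamma+1/\sqrt R\le K$.

\medskip\noindent\emph{The bound on $f''$.}
Differentiating \eqref{eq:poisson} gives
\begin{equation}\label{eq:diff}
vf''+cf'=\psi,\qquad\text{where}\quad c=b+v',\quad\psi=g'-b'f.
\end{equation}
Because $b'(x)=-1(x<n)$, the bound on $f$ implies $\norm\psi\le1+K$. We have
$(v\phi)'=c\phi$, so \eqref{eq:diff} can be written as $(v\phi f')'=\psi\phi$.
Both $v\phi$ and $v\phi f'=\phi\bar g-b\int_{-\infty}^x\bar gp$ tend to zero as
$x\to\pm\infty$, by the tail behavior of $p$ and the identity $\int_\R\bar gp=0$.
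Consequently,
\begin{equation}\label{eq:two}
v\phi f'=\int_{-\infty}^x\psi\phi=-\int_x^\infty\psi\phi,\qquad
v\phi=\int_{-\infty}^xc\phi=-\int_x^\infty c\phi .
\end{equation}
The function $c$ is positive on $(-\infty,0)$, and it is nonincreasing on $\R$
except for a jump from $R$ to $R+\frac12\le\frac32R$ at the origin. Fix
$x\notin\{0,n\}$. If $c(x)>0$, then $c(x)\le\frac32c(s)$ for almost all $s<x$,
and \eqref{eq:two} gives
\[
v(x)\phi(x)\,\abs{c(x)f'(x)}\le\norm\psi\int_{-\infty}^xc(x)\phi(s)\,ds
\le\tfrac32\norm\psi\int_{-\infty}^xc\phi=\tfrac32\norm\psi\,v(x)\phi(x).
\]
If $c(x)<0$, then $x>0$ and $\abs{c(x)}\le-c(s)$ for almost all $s>x$. The
integrals over $(x,\infty)$ in \eqref{eq:two} then give the same bound, even
without the factor $\frac32$. Thus $\norm{cf'}\le\frac32\norm\psi$. By
\eqref{eq:diff} and $v\ge R/2$,
\[
\norm{f''}\le\frac2R\cdot\frac52\,\norm\psi\le\frac{5(1+K)}R.\qedhere
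\]
\end{proof}

\end{document}
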